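\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IT}{{\rm IT}}
\newcommand{\RP}{{\rm RP}}
\newcommand{\eq}{{\rm eq}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\oC}{{\boldsymbol{C}}}
\newcommand{\oU}{{\boldsymbol{U}}}
\newcommand{\oV}{{\boldsymbol{V}}}

\begin{document}

\title[Independence in a single fibre]{Independence in a single fibre and the
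structure of extensions of minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an extension of minimal systems through the combinatorial independence
which occurs within one of its fibres. We prove that an extension with a
relatively invariant measure and a single tame fibre is a highly proximal
extension of an equicontinuous extension, and that the measure can be dispensed
with after a strongly proximal change of base. The acting group is arbitrary and
no metrizability is assumed. The proof rests on a variational formula, which also
yields sharp bounds for fibres of finite independence rank and a necessary and
sufficient condition for an open extension to decompose in this way.
\end{abstract}

\maketitle

\section{Introduction}

Independence and equicontinuity are opposite forms of dynamical behaviour, and
under minimality there is often little room between them. This is most
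visible in the theory of tame systems, which K{\"o}hler \cite{Koh} developed out of
the ideas surrounding Rosenthal's $\ell_1$ theorem \cite{Ros}. Kerr and Li
\cite{KL} gave the theory a local form. They call a tuple of points an IT-tuple if
any neighbourhoods of these points are independent along an infinite set of
group elements, and they show that a system is tame exactly when all of its
IT-pairs are diagonal.

An extension $\pi : X\to Y$ is tame in the sense of \cite{KL} if it does not
collapse any nondiagonal IT-pair of $X$. The structure theorem of Kerr and Li
\cite[Theorem 7.15]{KL} says that, when the acting group is Abelian, a tame
extension of minimal systems factors as
\[ X\stackrel{\psi}{\longrightarrow} Z\stackrel{\varphi}{\longrightarrow} Y \]
with $\psi$ proximal and $\varphi$ equicontinuous, and that $\psi$ is highly
proximal if $X$ is metrizable or if $\pi$ is open and $Y$ is metrizable. They also
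prove that tame minimal systems of Abelian groups are uniquely ergodic
\cite[Theorem 7.19]{KL}. For metrizable $X$ and trivial $Y$ these facts were
obtained independently by Huang \cite{Hua} and Glasner \cite{Gla07}.

Subsequent work has concentrated on the case in which $Y$ is a point. Glasner
\cite{Gla18} described the metrizable tame minimal systems of an arbitrary group
up to strongly proximal and almost one-to-one extensions. Following Basso and
Zucker \cite{BZ} and Hoffmann and Krupi{\'n}ski \cite{HK}, Hoffmann and Zucker
\cite{HZ} have recently removed the metrizability by means of forcing and
absoluteness. Fuhrmann, Glasner, J{\"a}ger, and Oertel \cite{FGJO} proved that a
tame almost automorphic system is almost everywhere one-to-one over its maximal
equicontinuous factor. Huang, Lian, Shao, and Ye \cite{HLSY} began the study of
minimal systems whose IT-tuples have a bounded number of distinct entries, and
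this has been carried further by Liu, Xu, and Zhang \cite{LXZ} and by Liu
\cite{Liu}.

The hypotheses of all of these theorems restrict independence in the whole of $X$.
For an extension this is a severe demand, since the points which realize the
independence are free to lie in different fibres. It fails even for equicontinuous
extensions, such as the skew product $(y,t)\mapsto (y+\alpha ,t+y)$ over an
irrational rotation. In this paper we count only the independence which is
realized by points of one prescribed fibre, and we call the fibre tame if there
is none. Every fibre is tame if the extension is tame in the sense of \cite{KL},
but also if it is equicontinuous, has countable fibres, or arises from a cocycle
of projective transformations or of circle homeomorphisms.

We show that one tame fibre is enough, for any acting group and any compact
Hausdorff spaces. If $\pi$ has a relatively invariant measure and a tame fibre,
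then it factors as above with $\psi$ highly proximal, and the relatively invariant
measure is unique. It even suffices that some subset of positive measure in some
fibre be tame. If such a subset admits no IT-tuple with $N+1$ distinct entries,
then $\psi$ has degree at most $N$ and the relatively invariant measures form a
simplex with at most $N$ vertices (Theorem~\ref{T-RIM}). For an arbitrary extension
of minimal systems with such a fibre, the same conclusions hold after a strongly
proximal change of base (Theorem~\ref{T-general}). To our knowledge these
statements are new already for $\Zb$-actions on metrizable spaces. The bounds are
attained, and the change of base cannot be avoided.

There are also exact statements which involve no tameness hypothesis. If $\pi$
has a relatively invariant measure or is relatively incontractible, then the
degree of $X$ over the maximal equicontinuous factor $Z$ of $\pi$ is equal to what
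we call the generic rank of any one fibre (Theorem~\ref{T-degree}). This leads to
a characterization of the open extensions for which the conclusion of the
Kerr--Li theorem holds (Theorem~\ref{T-open}). Behind all of this is a variational
formula (Theorem~\ref{T-formula}), which for an open extension with a relatively
invariant measure $\mu$ reads
\[ \bar{\kappa}_K (C_1 ,\dots ,C_k ) =
\max_{y\in Y}\, \theta_y \big( \psi (C_1 )\cap\dots\cap\psi (C_k )\big) . \]
Here the $C_i$ are closed subsets of $X$, $\theta_y$ is the Haar measure on the
fibre of $Z$ over $y$, and $K$ is the support of any one of the measures $\mu_{y_0}$.
The left side is the proportion of an arbitrary finite list of open
subsets of $K$ which a single group element can spread so that each of them comes
close to every $C_i$.

After fixing notation in Section~\ref{S-prelim}, we introduce independence within a
closed set in Section~\ref{S-indep} and show that positivity of
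$\bar{\kappa}_K$ produces infinite independence sets. Section~\ref{S-pseudo}
recalls a construction of invariant pseudometrics due to McMahon \cite{McM} and
examines their behaviour under strongly proximal changes of base. This lets us
use a family of measures on the Stone--\v{C}ech compactification of the group as a
substitute for an invariant mean, and with it we prove the variational formula in
Section~\ref{S-formula}. The structure theorems are derived in
Section~\ref{S-structure}, where we also show that the Kerr--Li theorem in its
original form holds, with $\psi$ always highly proximal, whenever $X$ has an
invariant measure. Section~\ref{S-examples} contains the examples.


\section{Notation and basic notions}\label{S-prelim}

Throughout, $G$ is an arbitrary group, which we treat as discrete. A {\it system} is
a compact Hausdorff space on which $G$ acts by homeomorphisms, and an
{\it extension} $\pi : X\to Y$ is a continuous equivariant surjection. We write
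$X_y = \pi^{-1} (y)$. Given another extension $\tau : B\to Y$ we set
$X\times_Y B = \{ (x,b) : \pi (x) = \tau (b)\}$, and we put $R_\pi = X\times_Y X$.
Our references for the standard facts below are \cite{Aus,Vri}.

All measures are Radon measures, products being Radon products, and $M(X)$ is the
space of probability measures on $X$ with the weak$^*$ topology. For closed
$F\subseteq X$ the function $\nu\mapsto\nu (F)$ is upper semicontinuous on $M(X)$.
Measures are continuous along downward directed families of closed sets, and they
can be lifted through any continuous surjection of compact Hausdorff spaces. We
write $2^X$ for the space of nonempty closed subsets of $X$ with the Vietoris
topology. The Stone--\v{C}ech compactification $\beta G$ acts on every system by
$px = \lim_{s\to p} sx$. In particular it acts on $M(X)$ and on $2^X$, the latter
action being written $p\circ K$. A {\it mean} on $G$ is a finitely additive
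probability measure $L$ on the subsets of $G$. Means correspond to measures
$\lambda\in M(\beta G)$ through $L(S) = \lambda (\overline{S})$.

A semicontinuous invariant real-valued function on a minimal system is constant.
An extension $\pi : X\to Y$ of minimal systems is semi-open, that is, images of
nonempty open sets have nonempty interior. It is {\it strongly proximal} if every
probability measure concentrated on a fibre has a point mass in its orbit
closure, and {\it highly proximal} if every nonempty open subset of $X$ contains a
fibre. Each of these implies proximality. It is {\it RIC} (relatively
incontractible) if $X\times_Y B$ is minimal for every proximal extension $B\to Y$
of minimal systems; see \cite[Section VI.2]{Vri} for equivalent definitions.
Distal extensions are RIC, and RIC extensions are open.

Whenever an extension $\pi : X\to Y$ of minimal systems is under discussion we
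write
\[ \pi = \varphi\circ\psi , \qquad \psi : X\to Z, \qquad \varphi : Z\to Y, \]
where $\varphi$ is the maximal equicontinuous factor of $\pi$. Thus $R_\psi$ is the
smallest closed invariant equivalence relation containing
$\RP_\pi = \bigcap_U \overline{G(U\cap R_\pi )}$, where $U$ ranges over the
neighbourhoods of the diagonal in $X\times X$. A factorization of $\pi$ as a
proximal extension of an equicontinuous extension, if there is one, must be this one.

A {\it RIM} (relatively invariant measure) for $\pi$ is a continuous equivariant
map $y\mapsto\mu_y$ from $Y$ to $M(X)$ with $\mu_y (X_y ) = 1$ for all $y$. When $Y$
is a point this is an invariant probability measure. We need two results of
Glasner \cite[Corollary 3.7 and Section 4]{Gla75}, neither of which requires
metrizability (see also \cite[Section 1.1]{HZ}).

\begin{theorem}[\cite{Gla75}]\label{T-Glasner}
\mbox{}
\begin{enumerate}
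\item An equicontinuous extension $Z\to Y$ of minimal systems has a unique RIM
$\theta$. Each $Z_y$ is a homogeneous space of a compact group with $\theta_y$ as
its Haar measure, so that $\supp\theta_y = Z_y$.

\item For every extension $\pi : X\to Y$ of minimal systems there are a strongly
proximal extension $\tau : B\to Y$, with $B$ a minimal subsystem of $M(X)$, and a
minimal subsystem $\tilde{X}$ of $X\times_Y B$ such that the projection
$\tilde{\pi} : \tilde{X}\to B$ has a RIM.
\end{enumerate}
\end{theorem}

We reserve the letter $\theta$ for the RIM of $\varphi$. By uniqueness,
$\psi_* \mu_y = \theta_y$ for every RIM $\mu$ of $\pi$. For fixed $y$ the restrictions
to $Z_y$ of the elements of $G$ form an equicontinuous family. It follows that
$(p,z)\mapsto pz$ is continuous on $\beta G\times Z_y$, and that the map
$z\mapsto pz$ carries $\theta_y$ to $\theta_{py}$.

\begin{definition}
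The {\it degree} $\deg\psi$ of an extension $\psi : X\to Z$ of minimal systems is
the supremum of those $k\in\Nb$ for which there are pairwise disjoint closed sets
$C_1 ,\dots ,C_k \subseteq X$ such that $\bigcap_i \psi (C_i )$ has nonempty interior.
\end{definition}

\begin{lemma}\label{L-degree}
We have $\deg\psi = 1$ if and only if $\psi$ is highly proximal. If $X$ is
metrizable, then $\deg\psi$ is the least cardinality in $\Nb\cup\{\infty\}$ of a fibre
of $\psi$, and this is the cardinality of the fibres over a residual subset of $Z$.
\end{lemma}

\begin{proof}
If a nonempty open set $U$ contains no fibre, take $C_1 \subseteq U$ closed with
nonempty interior and $C_2 = X\setminus U$. Then $\psi (C_2 ) = Z$, and $\deg\psi\geq 2$
by semi-openness. Conversely, if $C_1$ and $C_2$ are disjoint closed sets and
$V\subseteq\psi (C_1 )\cap\psi (C_2 )$ is nonempty and open, then
$\psi^{-1} (V)\setminus C_1$ is a nonempty open set which contains no fibre.

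If $\deg\psi\geq k$ then the fibres over some nonempty open set have at least $k$
points, and by minimality all fibres do. If $X$ is metrizable then the upper
semicontinuous map $z\mapsto\psi^{-1} (z)$ is continuous at the points of a residual
set. At such a point $z$, disjoint closed neighbourhoods of $k$ distinct points of
$\psi^{-1} (z)$ are mapped onto neighbourhoods of $z$, so that $\deg\psi\geq k$.
\end{proof}


\section{Independence within a closed set}\label{S-indep}

In this section $K$ is a nonempty closed subset of a system $X$. We do not assume
that it is invariant.

\begin{definition}\label{D-rank}
Let $\oU = (U_1 ,\dots ,U_k )$ be a tuple of subsets of $X$. A set $J\subseteq G$ is an
{\it independence set for $\oU$ within $K$} if
\[ K\cap\bigcap_{s\in I} s^{-1} U_{\sigma (s)} \neq\emptyset \]
for all finite $I\subseteq J$ and all $\sigma : I\to\{ 1,\dots ,k\}$. For $k\geq 2$ we
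write $\IT_k (K)$ for the set of tuples in $X^k$ such that, for every product
neighbourhood $U_1 \times\dots\times U_k$, the tuple $\oU$ has an infinite independence
set within $K$.

The {\it rank} $\rk (K)$ is the supremum of those $k\geq 2$ for which $\IT_k (K)$
contains a tuple with distinct entries. The {\it generic rank} $\grk (K)$ is the
supremum of those $k\geq 2$ for which there are pairwise disjoint closed sets
$C_1 ,\dots ,C_k$ such that the projection of
$\IT_k (K)\cap (C_1 \times\dots\times C_k )$ to the first coordinate has nonempty
interior in $X$. In both cases the value is $1$ if there is no such $k$. We say
that $K$ is {\it tame} if $\rk (K) = 1$.
\end{definition}

The set $\IT_k (K)$ is closed and invariant, and it increases with $K$. For $K=X$ it
is the set of IT-tuples of \cite{KL}. Clearly $\grk (K)\leq\rk (K)$. If $X$ is minimal
and metrizable, then $\grk (K)\leq N$ if and only if some point of $X$ occurs in no
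member of $\IT_{N+1} (K)$ with distinct entries. Indeed the points which do occur
form an invariant set, and this is a countable union of closed projections as in the
definition, so that it is all of $X$ if one of them has interior and is meagre
otherwise.

\begin{lemma}\label{L-in fibre}
Let $\pi : X\to Y$ be an extension of minimal systems and suppose that
$K\subseteq X_y$. Then the entries of any tuple in $\IT_k (K)$ have the same image
under $\psi$.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be disjoint closed subsets of $Z$. By equicontinuity we can
partition $Z_y$ into sets $Q_1 ,\dots ,Q_r$ such that no translate of any $Q_j$ meets
both $V_1$ and $V_2$. If $I$ is a finite independence set for
$(\psi^{-1} (V_1 ),\psi^{-1} (V_2 ))$ within $K$, then points of $K$ which realize
different maps $I\to\{ 1,2\}$ have their images in different sets $Q_j$. Hence
$2^{|I|} \leq r$, and the lemma follows.
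\end{proof}

In particular $\IT_2 (X_y )\subseteq\IT_2 (X)\cap R_\pi$. Thus if $\pi$ is tame in the
sense of \cite{KL}, then all of its fibres are tame.

\begin{definition}\label{D-kappa}
For a tuple $\oU = (U_1 ,\dots ,U_k )$ of open subsets of $X$ and a set $W\subseteq X$ put
\[ D_\oU (W) = \{ s\in G : sW\cap U_i \neq\emptyset \text{ for all } i=1,\dots ,k\} . \]
We define
\[ \kappa_K (\oU ) = \sup_L \inf_W L(D_\oU (W)) , \]
where $L$ ranges over the means on $G$ and $W$ over the nonempty relatively open
subsets of $K$. For a tuple $\oC = (C_1 ,\dots ,C_k )$ of closed sets we define
$\bar{\kappa}_K (\oC )$ to be the infimum of $\kappa_K (\oU )$ over all choices of open sets
$U_i \supseteq C_i$.
\end{definition}

No invariance is asked of $L$. By Kelley's theorem on intersection numbers
\cite{Kel} one has the combinatorial description
\[ \kappa_K (\oU ) = \inf_{n,\, W_1 ,\dots ,W_n} \, \max_{s\in G} \,
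\frac1n \big| \{ j : s\in D_\oU (W_j )\} \big| \]
mentioned in the introduction, but we will work only with the definition.

\begin{lemma}\label{L-key}
Let $k\geq 2$ and let $U_1 ,\dots ,U_k$ be pairwise disjoint open sets with
$\kappa_K (\oU ) > 0$. Then $\oU$ has an infinite independence set within $K$.
\end{lemma}

\begin{proof}
Write $D = D_\oU$. In this proof $W$, with or without decoration, denotes a nonempty
relatively open subset of $K$. Take a mean $L$ and a $c>0$ such that
$L(D(W))\geq c$ for all $W$. Say that $W$ is $\varepsilon$-stable if
$L(D(W)\setminus D(W'))\leq\varepsilon$ for all $W'\subseteq W$. Since $D$ is monotone, every
$W$ contains an $\varepsilon$-stable set, namely any subset on which $L\circ D$ is within
$\varepsilon$ of $\inf_{W'\subseteq W} L(D(W'))$.

Put $\varepsilon_n = c\, 2^{-n-2} k^{-n-1}$. We construct $s_1 ,s_2 ,\ldots\in G$ and, for
$n\geq 0$ and $\sigma\in\{ 1,\dots ,k\}^n$, $\varepsilon_n$-stable sets $W_\sigma$ such that
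\[ W_{\sigma i} \subseteq W_\sigma \cap s_{n+1}^{-1} U_i \qquad\text{and}\qquad
L(S_n )\geq \frac{c}{2} + \frac{c}{2^{n+1}} , \]
where $S_n = \bigcap_{\sigma\in\{ 1,\dots ,k\}^n} D(W_\sigma )$. For $n=0$ any
$\varepsilon_0$-stable set will do. Given the sets of level $n$, choose
$s_{n+1} \in S_n$. Each $W_\sigma \cap s_{n+1}^{-1} U_i$ is then nonempty, and we take
$W_{\sigma i}$ to be an $\varepsilon_{n+1}$-stable subset of it. The set
$S_n \setminus S_{n+1}$ is covered by the $k^{n+1}$ sets
$D(W_\sigma )\setminus D(W_{\sigma i} )$, and so
\[ L(S_{n+1} )\geq L(S_n ) - k^{n+1} \varepsilon_n \geq \frac{c}{2} + \frac{c}{2^{n+2}} . \]
This completes the construction. For every $\sigma\in\{ 1,\dots ,k\}^n$ the set
$K\cap\bigcap_{j=1}^n s_j^{-1} U_{\sigma (j)}$ contains $W_\sigma$. As $U_1 \cap U_2 = \emptyset$
the $s_j$ must be distinct, and they form the required set.
\end{proof}

The tree of open sets is as in Rosenthal's argument \cite{Ros}, and the idea of
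steering such a construction by a measure with summable losses appears in
\cite{FGJO}. Lemma~\ref{L-key} should also be compared with the theorem of Liu, Xu,
and Zhang that weakly mean-sensitive tuples are IT-tuples for minimal actions of
amenable groups satisfying the local Bron{\v s}tein condition \cite{LXZ}.


\section{Invariant pseudometrics and change of base}\label{S-pseudo}

Let $\pi : X\to Y$ be an extension of minimal systems. By a {\it $\pi$-pseudometric} we
mean a continuous invariant function on $R_\pi$ which restricts to a pseudometric on
each fibre. Its zero set is a closed invariant equivalence relation containing
$\RP_\pi$, and so every $\pi$-pseudometric vanishes on $R_\psi$.

The following way of producing $\pi$-pseudometrics is due to McMahon \cite{McM}. We
include the proof for the form that we need.

\begin{lemma}\label{L-McMahon}
Let $\Omega$ be a system, $y\mapsto\lambda_y$ a continuous equivariant map from $Y$ to
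$M(\Omega )$, and $\Gamma$ a closed invariant subset of $X\times\Omega$. Write
$\Gamma_x = \{ \omega : (x,\omega )\in\Gamma\}$. Then
$d(x,x') = \lambda_{\pi (x)} (\Gamma_x \triangle\Gamma_{x'} )$ is a $\pi$-pseudometric.
\end{lemma}

\begin{proof}
Only continuity is at issue. The function
$x\mapsto\lambda_{\pi (x)} (\Gamma_x ) = (\delta_x \times\lambda_{\pi (x)} )(\Gamma )$ is upper
semicontinuous and invariant, and hence has a constant value $c$. In the same way
$\lambda_{\pi (x)} (\Gamma_x \cup\Gamma_{x'} )$ and $\lambda_{\pi (x)} (\Gamma_x \cap\Gamma_{x'} )$ are upper
semicontinuous functions on $R_\pi$. The identities
\[ d(x,x') = 2\lambda_{\pi (x)} (\Gamma_x \cup\Gamma_{x'} ) - 2c
= 2c - 2\lambda_{\pi (x)} (\Gamma_x \cap\Gamma_{x'} ) \]
show that $d$ is both upper and lower semicontinuous.
\end{proof}

For the next two lemmas we suppose that $\pi$ has a RIM $\mu$, that $\tau : B\to Y$ is a
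strongly proximal extension of minimal systems, and that $\tilde{X}$ is a minimal
subsystem of $X\times_Y B$. We write $\tilde{\pi}$ for the projection $\tilde{X}\to B$.

\begin{lemma}\label{L-support}
For every $b\in B$ we have $(\supp\mu_{\tau (b)} )\times\{ b\}\subseteq\tilde{X}$.
\end{lemma}

\begin{proof}
Fix a $y\in Y$. As $\tilde{X}$ projects onto $X$, we can lift $\mu_y$ to a measure $\rho$
on $\tilde{X}$. The marginal $\rho_B$ of $\rho$ on $B$ is concentrated on $\tau^{-1} (y)$. By
strong proximality and the minimality of $B$ there is a net $\{ s_\gamma \}$ in $G$ with
$s_\gamma \rho_B \to\delta_b$. Then $s_\gamma y\to\tau (b)$, and so any cluster point of
$\{ s_\gamma \rho\}$ has marginals $\mu_{\tau (b)}$ and $\delta_b$. It is therefore equal to
$\mu_{\tau (b)} \times\delta_b$, and it is concentrated on $\tilde{X}$.
\end{proof}

\begin{lemma}\label{L-descent}
Let $d$ be a $\tilde{\pi}$-pseudometric. If $(x,b),(x',b)\in\tilde{X}$ and
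$\psi (x) = \psi (x')$, then $d((x,b),(x',b)) = 0$.
\end{lemma}

\begin{proof}
Abbreviate $d((x,b),(w,b))$ to $d_b (x,w)$. For points $(x,b)$ and $(x',b')$ of
$\tilde{X}$ lying over the same $y\in Y$ set
\[ \Delta ((x,b),(x',b')) = \int | d_b (x,w) - d_{b'} (x',w) | \, d\mu_y (w) . \]
By Lemma~\ref{L-support} the integrand is defined for all $w\in\supp\mu_y$. As a
function of all of its variables it is continuous on a closed subset of
$\tilde{X}\times\tilde{X}\times X$. Extending it by Tietze's theorem and using the continuity
of $y\mapsto\mu_y$, we see that $\Delta$ is continuous on $\tilde{X}\times_Y \tilde{X}$. It is also
invariant, and it is a pseudometric on each fibre of $\tilde{X}\to Y$.

Points $(x,b)$ and $(x,b')$ of $\tilde{X}$ are proximal because $b$ and $b'$ are, and so
$\Delta$ vanishes on such a pair. By the triangle inequality $\Delta ((x,b),(x',b'))$ depends
only on $(x,x')$. Since $\tilde{X}\times_Y \tilde{X}\to R_\pi$ is a quotient map, $\Delta$ induces a
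$\pi$-pseudometric, which must vanish on $R_\psi$. Thus, for $x$, $x'$, and $b$ as in the
statement, the continuous functions $d_b (x,\cdot )$ and $d_b (x',\cdot )$ agree on
$\supp\mu_{\tau (b)}$.

Let $\varepsilon > 0$. The function
\[ (v,a)\mapsto\int\max (0,\varepsilon - d_a (v,w))\, d\mu_{\tau (a)} (w) \]
on $\tilde{X}$ is likewise continuous and invariant, and hence constant. It is positive
when $v\in\supp\mu_{\tau (a)}$, and therefore it is positive at $(x,b)$. So there is a
$w\in\supp\mu_{\tau (b)}$ with $d_b (x',w) = d_b (x,w) < \varepsilon$, and
$d_b (x,x') < 2\varepsilon$.
\end{proof}


\section{A variational formula}\label{S-formula}

In this section $\pi : X\to Y$ is an extension of minimal systems with a RIM $\mu$. Such
an extension need not be open \cite{LR}, and to allow for this we work with the
closure $\cF$ of $\{ \supp\mu_y : y\in Y\}$ in $2^X$. Each $E\in\cF$ lies in a single fibre
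$X_y$, and $y$ depends continuously on $E$. We then say that $E$ lies over $y$ and write
$\theta_E = \theta_y$. Note that $\supp\mu_y \subseteq E$. Indeed if $\supp\mu_{y_\gamma} \to E$ and
$U$ is an open set whose closure misses $E$, then eventually $\mu_{y_\gamma} (U) = 0$, whence
$\mu_y (U) = 0$.

For a tuple $\oC = (C_1 ,\dots ,C_k )$ of closed subsets of $X$ we define
\[ \Theta (\oC ) = \max_{E\in\cF} \, \theta_E \Big( \bigcap_{i=1}^k \psi (C_i \cap E)\Big) . \]
The set of pairs $(E,z)$ with $z\in\bigcap_i \psi (C_i \cap E)$ is closed, so that the
function being maximized is upper semicontinuous and the maximum exists.

\begin{lemma}\label{L-Theta}
\mbox{}
\begin{enumerate}
\item If $\pi$ is open, then every fibre $X_y$ belongs to $\cF$, and
$\Theta (\oC ) = \max_{y\in Y} \theta_y (\bigcap_i \psi (C_i ))$.

\item If $\bigcap_i \psi (C_i )$ has nonempty interior, then $\Theta (\oC ) > 0$.

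\item $\Theta (\oC )$ is the infimum of $\Theta (\overline{U}_1 ,\dots ,\overline{U}_k )$ over all choices
of open sets $U_i \supseteq C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in Y$. We claim that there is an $E\in\cF$ over $y$ which meets $\overline{W}$ for every
open $W\subseteq X$ such that $\pi (W)$ is a neighbourhood of $y$. The union of the supports
of the measures $\mu_{y'}$ is invariant and hence dense in $X$. Applying this to the sets
$W\cap\pi^{-1} (O)$ with $O$ open, we see that the open set $\{ y' : \mu_{y'} (W) > 0\}$ is
dense in the interior of $\pi (W)$. So, given finitely many sets $W$ as in the claim,
there are points $y'$ arbitrarily close to $y$ for which $\supp\mu_{y'}$ meets all of them.
The claim follows by the compactness of $\cF$.

If $\pi$ is open then $E$ meets every closed neighbourhood of every point of $X_y$. Thus
$E = X_y$, and we get (1).

For (2), let $V\subseteq\bigcap_i \psi (C_i )$ be nonempty and open, choose $y\in\varphi (V)$, and
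take $E$ as above. Let $z\in V\cap Z_y$. If $V'\subseteq V$ is an open neighbourhood of $z$
and $U\supseteq C_i$ is open, then $\pi (U\cap\psi^{-1} (V')) = \varphi (V')$, which is a
neighbourhood of $y$ because $\varphi$ is open. So $E$ meets
$\overline{U}\cap\psi^{-1} (\overline{V'} )$, and by compactness it meets $C_i \cap\psi^{-1} (z)$.
Therefore $\Theta (\oC )\geq\theta_y (V) > 0$.

Finally, for each $E\in\cF$ the closed sets $\bigcap_i \psi (\overline{U}_i \cap E)$ are directed
downward with intersection $\bigcap_i \psi (C_i \cap E)$, and so their measures converge. The
maxima of a decreasing net of upper semicontinuous functions on a compact space
converge to the maximum of the limit, and this gives (3).
\end{proof}

We now fix a point $y_0 \in Y$.

\begin{lemma}\label{L-upper}
Let $K$ be a nonempty closed subset of $\supp\mu_{y_0}$ and let $\oU$ be a tuple of open sets.
Then $\theta_{y_0} (\psi (K))\,\kappa_K (\oU )\leq\Theta (\overline{U}_1 ,\dots ,\overline{U}_k )$.
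\end{lemma}

\begin{proof}
Let $L$ be a mean such that $L(D_\oU (W))\geq c$ for all nonempty relatively open
$W\subseteq K$, and let $\lambda$ be the corresponding measure on $\beta G$. For $p\in\beta G$ the
set $E_p = p\circ\supp\mu_{y_0}$ belongs to $\cF$, lies over $py_0$, and depends continuously on
$p$. Put $T_p = \bigcap_i \psi (\overline{U}_i \cap E_p )$. Then
\[ H = \{ (z,p)\in Z_{y_0} \times\beta G : pz\in T_p \} \]
is closed.

Let $x\in K$ and let $P_x$ be the intersection of the sets $\overline{D_\oU (W)}\subseteq\beta G$
over the relatively open neighbourhoods $W$ of $x$ in $K$. These sets are directed downward,
so $\lambda (P_x )\geq c$. For $p\in P_x$ and each $i$ there are nets $s_\gamma \to p$ in $G$ and
$x_\gamma \to x$ in $K$ with $s_\gamma x_\gamma \in U_i$. A cluster point of $\{ s_\gamma x_\gamma \}$ lies
in $\overline{U}_i \cap E_p$, and its image under $\psi$ is
$\lim_\gamma s_\gamma \psi (x_\gamma ) = p\psi (x)$. Hence $\{ \psi (x)\}\times P_x \subseteq H$. By Fubini's
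theorem,
\[ c\,\theta_{y_0} (\psi (K))\leq (\theta_{y_0} \times\lambda )(H)
= \int\theta_{py_0} (T_p )\, d\lambda (p)\leq\Theta (\overline{U}_1 ,\dots ,\overline{U}_k ) . \qedhere \]
\end{proof}

The next lemma is the main step. It transfers an overlap of the sets $\psi (C_i )$ in any
one fibre to the prescribed fibre over $y_0$.

\begin{lemma}\label{L-lower}
Let $K$ be a nonempty closed subset of $X_{y_0}$ all of whose nonempty relatively open subsets
have positive $\mu_{y_0}$-measure. Let $C_i \subseteq U_i$ for $i=1,\dots ,k$, with $C_i$ closed and
$U_i$ open. Then $\kappa_K (\oU )\geq\Theta (\oC )$.
\end{lemma}

\begin{proof}
Let $E\in\cF$ lie over $y$ and put $T = \bigcap_i \psi (C_i \cap E)$. We must find a mean $L$
such that $L(D_\oU (W))\geq\theta_y (T)$ for every nonempty relatively open $W\subseteq K$.

Restrict the map $p\mapsto py_0$ to a minimal subsystem of $\beta G$ and apply
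Theorem~\ref{T-Glasner}(2) to the resulting extension of $Y$. Projecting the RIM to
$\beta G$, we obtain a strongly proximal extension $\tau : B\to Y$ of minimal systems and a
continuous equivariant map $a\mapsto\lambda_a$ from $B$ to $M(\beta G)$ such that
$py_0 = \tau (a)$ for $\lambda_a$-almost every $p$. Let $\tilde{X}$ be a minimal subsystem of
$X\times_Y B$. Write $E$ as the limit of a net $\{ \supp\mu_{y_\gamma} \}$, choose
$b_\gamma \in\tau^{-1} (y_\gamma )$, and let $b$ be a cluster point of $\{ b_\gamma \}$. Then
$\tau (b) = y$, and $E\times\{ b\}\subseteq\tilde{X}$ by Lemma~\ref{L-support}. We take $L$ to be the
mean corresponding to $\lambda = \lambda_b$.

Fix a nonempty relatively open $W\subseteq K$, and let $\nu$ be the normalized restriction of
$\mu_{y_0}$ to $W$. Let $\Gamma$ be the closure in $X\times\beta G$ of the invariant set
$\{ (sx,s) : x\in W,\ s\in G\}$, and denote its sections by $\Gamma_x \subseteq\beta G$ and
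$\Gamma^p \subseteq X$. For $s\in G$ the measure $s\nu\times\delta_s$ is concentrated on $\Gamma$ and
$\mu_{y_0} (W)\, s\nu\leq\mu_{sy_0}$. Passing to the limit, for all $p\in\beta G$ we have
\begin{equation}\label{E-limit}
(p\nu )(\Gamma^p ) = 1 \qquad\text{and}\qquad \mu_{y_0} (W)\, p\nu\leq\mu_{py_0} .
\end{equation}
By Lemma~\ref{L-McMahon}, applied to $\tilde{\pi} : \tilde{X}\to B$ and the preimage of $\Gamma$ in
$\tilde{X}\times\beta G$, the function $((x,a),(x',a))\mapsto\lambda_a (\Gamma_x \triangle\Gamma_{x'} )$ is a
$\tilde{\pi}$-pseudometric. Lemma~\ref{L-descent} then shows that
\begin{equation}\label{E-null}
\lambda (\Gamma_x \triangle\Gamma_{x'} ) = 0 \qquad\text{for all } x,x'\in E
\text{ with } \psi (x) = \psi (x') .
\end{equation}

For $a\in B$ consider the barycentre $\eta_a = \int\psi_* (p\nu )\, d\lambda_a (p)$. This is a
probability measure on $Z_{\tau (a)}$ which depends continuously and equivariantly on $a$. As
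$\theta$ has full support in every fibre, Lemma~\ref{L-support} applied to $\varphi$ shows that
$Z\times_Y B$ is minimal. It is an equicontinuous extension of $B$ for which both
$a\mapsto\eta_a \times\delta_a$ and $a\mapsto\theta_{\tau (a)} \times\delta_a$ are RIMs, and so
$\eta_b = \theta_y$ by Theorem~\ref{T-Glasner}(1). Setting
$P = \{ p\in\beta G : (p\nu )(\psi^{-1} (T)) > 0\}$, we deduce that
\begin{equation}\label{E-P}
\lambda (P)\geq\int (p\nu )(\psi^{-1} (T))\, d\lambda (p) = \theta_y (T) .
\end{equation}

Now fix an $i$. The compact set
\[ F = \{ (x,x')\in E\times (C_i \cap E) : \psi (x) = \psi (x')\in T\} \]
projects in the first coordinate onto $E\cap\psi^{-1} (T)$. Since $\supp\mu_y \subseteq E$, there is a
measure $\rho$ on $F$ whose first marginal is the restriction of $\mu_y$ to $\psi^{-1} (T)$. By
(\ref{E-null}) and Fubini's theorem, for $\lambda$-almost every $p$ we have
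\begin{equation}\label{E-Fubini}
\rho (\{ (x,x')\in F : x\in\Gamma^p ,\ x'\notin\Gamma^p \} ) = 0 .
\end{equation}
Suppose that $p\in P$ satisfies (\ref{E-Fubini}) and $py_0 = y$. By (\ref{E-limit}) we have
$\mu_y (\Gamma^p \cap\psi^{-1} (T)) > 0$, which says that the set of $(x,x')\in F$ with
$x\in\Gamma^p$ has positive $\rho$-measure. By (\ref{E-Fubini}) one of these pairs has
$x'\in\Gamma^p$, and so $\Gamma^p$ meets $C_i \subseteq U_i$. It follows that the set
$S_i = \{ s\in G : sW\cap U_i \neq\emptyset\}$ belongs to the ultrafilter $p$, because the open
set $U_i \times\overline{G\setminus S_i}$ is disjoint from $\Gamma$.

Thus $\lambda$-almost every $p\in P$ contains $\bigcap_i S_i = D_\oU (W)$, and (\ref{E-P}) gives
$L(D_\oU (W))\geq\theta_y (T)$.
\end{proof}

Combining Lemmas~\ref{L-Theta}(3), \ref{L-upper}, and \ref{L-lower} we obtain the following.

\begin{theorem}\label{T-formula}
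Let $\pi : X\to Y$ be an extension of minimal systems with a RIM $\mu$, and let $y_0 \in Y$. Let $K$
be a nonempty closed subset of $X_{y_0}$ all of whose nonempty relatively open subsets have positive
$\mu_{y_0}$-measure. Then for every finite tuple $\oC$ of closed subsets of $X$ we have
\[ \Theta (\oC )\leq\bar{\kappa}_K (\oC )\leq\frac{\Theta (\oC )}{\theta_{y_0} (\psi (K))} . \]
In particular, if $K = \supp\mu_{y_0}$ then $\bar{\kappa}_K (\oC ) = \Theta (\oC )$, whatever the choice of
$y_0$.
\end{theorem}


\section{Extensions with a fibre of finite rank}\label{S-structure}

We first express the lower bound in Theorem~\ref{T-formula} in terms of tuples of points.

\begin{proposition}\label{P-tuples}
Let $\pi : X\to Y$ be an extension of minimal systems with a RIM $\mu$, let $A$ be a closed subset
of some fibre $X_{y_0}$ with $\mu_{y_0} (A) > 0$, and let $k\geq 2$.
\begin{enumerate}
\item If $x_1 ,\dots ,x_k$ are distinct points of $X$ such that $\Theta (\oV ) > 0$ for all closed
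neighbourhoods $V_i$ of $x_i$, then $(x_1 ,\dots ,x_k )\in\IT_k (A)$.

\item If $C_1 ,\dots ,C_k$ are pairwise disjoint closed sets with $\Theta (\oC ) > 0$, then
$C_1 \times\dots\times C_k$ meets $\IT_k (A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemmas~\ref{L-lower} and \ref{L-key} with $K$ the support of the restriction of
$\mu_{y_0}$ to $A$.

For (2), choose $E\in\cF$ so that $T = \bigcap_i \psi (C_i \cap E)$ has positive $\theta_E$-measure. The
tuples in $\prod_i (C_i \cap E)$ whose entries have a common image under $\psi$ form a compact set which
maps onto $T$. Lift the restriction of $\theta_E$ to $T$ to a measure $\rho$ on this set, and take
$(x_1 ,\dots ,x_k )\in\supp\rho$. For closed neighbourhoods $V_i$ of $x_i$ we have
$\theta_E (\bigcap_i \psi (V_i \cap E))\geq\rho (\prod_i V_i ) > 0$, and so (1) applies.
\end{proof}

There is a counterpart for RIC extensions, which need not have a RIM.

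\begin{proposition}\label{P-RIC}
Let $\pi : X\to Y$ be a RIC extension of minimal systems and let $k\geq 2$. Let $C_1 ,\dots ,C_k$ be
pairwise disjoint closed sets such that $\theta_y (\bigcap_i \psi (C_i )) > 0$ for some $y\in Y$. Then
$C_1 \times\dots\times C_k$ meets $\IT_k (X_{y_0} )$ for every $y_0 \in Y$.
\end{proposition}

\begin{proof}
Take $\tau : B\to Y$ and $\tilde{\pi} : \tilde{X}\to B$ as in Theorem~\ref{T-Glasner}(2). Since $\pi$ is RIC
we have $\tilde{X} = X\times_Y B$. Every proximal extension of $B$ is a proximal extension of $Y$, and so
$\tilde{\pi}$ is RIC as well, and in particular open.

Let $\tilde{Z}\to B$ be the maximal equicontinuous factor of $\tilde{\pi}$. We claim that the natural map
$\tilde{Z}\to Z\times_Y B$ is an isomorphism. Recall that an extension of minimal systems is proximal if
and only if the two systems have the same Ellis group with respect to compatible base points. Thus $X$
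and $\tilde{X}$ have a common Ellis group $H$, and $Y$ and $B$ have a common Ellis group $F$. The maximal
equicontinuous factor of a RIC extension with these groups has Ellis group $HF'$, where $F'$ is the derived
group of $F$ \cite{EGS} \cite[Theorem 1.1]{Gla18}. Hence $\tilde{Z}\to Z$ is proximal. So
$\tilde{Z}\to Z\times_Y B$ is proximal, and it is also distal because $\tilde{Z}\to B$ is. This proves the claim.

Let $\tilde{C}_i$ be the preimage of $C_i$ in $\tilde{X}$. Its image in $\tilde{Z} = Z\times_Y B$ is the preimage of
$\psi (C_i )$, and the RIM of $\tilde{Z}\to B$ is $b\mapsto\theta_{\tau (b)} \times\delta_b$. Choose
$b_0 \in\tau^{-1} (y_0 )$. By Lemma~\ref{L-Theta}(1) and Proposition~\ref{P-tuples}(2), applied to $\tilde{\pi}$,
the product of the $\tilde{C}_i$ contains a member of $\IT_k (X_{y_0} \times\{ b_0 \} )$. Its projection to $X^k$ is
the desired tuple.
\end{proof}

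\begin{theorem}\label{T-degree}
Let $\pi : X\to Y$ be an extension of minimal systems and let $y_0 \in Y$. Suppose either that $\pi$ has a
RIM $\mu$ and $A$ is a closed subset of $X_{y_0}$ with $\mu_{y_0} (A) > 0$, or that $\pi$ is RIC and
$A = X_{y_0}$. Then
\[ \deg\psi = \grk (A) . \]
\end{theorem}

\begin{proof}
Let $k\geq 2$ and let $C_1 ,\dots ,C_k$ be pairwise disjoint closed sets. If the first projection of
$\IT_k (A)\cap\prod_i C_i$ contains a nonempty open set $O$, then $\psi (O)\subseteq\bigcap_i \psi (C_i )$ by
Lemma~\ref{L-in fibre}. Since $\psi$ is semi-open, this shows that $\deg\psi\geq\grk (A)$.

Suppose conversely that $\bigcap_i \psi (C_i )$ contains a nonempty open set $V$. Choose an open
$U\supseteq C_1$ whose closure is disjoint from $C_2 ,\dots ,C_k$, and put $O = U\cap\psi^{-1} (V)$, which is
nonempty and open. If $W\subseteq O$ is closed with nonempty interior, then
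$\psi (W)\cap\bigcap_{i\geq 2} \psi (C_i ) = \psi (W)$ has nonempty interior. It follows that
$W\times C_2 \times\dots\times C_k$ meets $\IT_k (A)$, by Lemma~\ref{L-Theta}(2) and
Proposition~\ref{P-tuples}(2) in the first case, and by Proposition~\ref{P-RIC} and the fact that
$\supp\theta_y = Z_y$ in the second. The first projection of
$\IT_k (A)\cap (\overline{U}\times C_2 \times\dots\times C_k )$ is closed, and so it contains $O$. Hence
$\grk (A)\geq k$.
\end{proof}

\begin{theorem}\label{T-RIM}
Let $\pi : X\to Y$ be an extension of minimal systems with a RIM $\mu$, and let $N\in\Nb$. Suppose that some
fibre $X_{y_0}$ contains a closed set $A$ with $\mu_{y_0} (A) > 0$ and $\rk (A)\leq N$. Then:
\begin{enumerate}
\item $\deg\psi\leq N$,

\item $\Theta (\oC ) = 0$ for all pairwise disjoint closed sets $C_1 ,\dots ,C_{N+1} \subseteq X$,

\item the RIMs of $\pi$ form a simplex with at most $N$ vertices.
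\end{enumerate}
In particular, if one fibre of $\pi$ is tame, then $\pi$ is a highly proximal extension of an equicontinuous
extension and $\mu$ is its only RIM.
\end{theorem}

\begin{proof}
Assertions (1) and (2) follow from Theorem~\ref{T-degree} and Proposition~\ref{P-tuples}(2).

For (3), let $\cV$ be the real linear span of the RIMs, whose elements $\sigma$ are weak$^*$ continuous
equivariant families of signed measures. The function $y\mapsto\| \sigma_y \|$ is lower semicontinuous and
invariant, and hence constant. If $y_\gamma \to y$, then any cluster point of $\{ |\sigma_{y_\gamma} |\}$ dominates
$\pm\sigma_y$ and has mass $\| \sigma_y \|$, and so is equal to $|\sigma_y |$. Thus $y\mapsto |\sigma_y |$ is a
multiple of a RIM. Consequently $\cV$ is closed under the fibrewise lattice operations, its positive elements
are multiples of RIMs, and two RIMs which are mutually singular in one fibre are so in all fibres.

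Let $\mu^1 ,\dots ,\mu^r$ be mutually singular RIMs. We check that $r\leq N$. Fix a $y\in Y$ and choose pairwise
disjoint closed sets $C_i \subseteq\supp\mu^i_y$ with $\mu^i_y (C_i ) > 1-1/r$. Then
$\theta_y (\psi (C_i )) > 1-1/r$, and hence $\theta_y (\bigcap_i \psi (C_i )) > 0$. The average of
$\mu ,\mu^1 ,\dots ,\mu^r$ is a RIM which gives $A$ positive measure and whose support over $y$ contains every
$C_i$. Proposition~\ref{P-tuples}(2), applied to this RIM, gives $r\leq\rk (A)\leq N$.

Now take such a family with $r$ as large as possible. A RIM $\nu$ which is dominated by a multiple of $\mu^i$
must equal $\mu^i$, for otherwise we could enlarge the family by replacing $\mu^i$ with the normalizations of
the positive and negative parts of $\nu - \mu^i$. For an arbitrary RIM $\nu$ we therefore have
$\nu\wedge n\mu^i = t_{i,n} \mu^i$, where the numbers $t_{i,n} \in [0,1]$ increase with $n$ to a limit $t_i$. In each
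fibre $t_i \mu^i$ is the absolutely continuous part of $\nu$ with respect to $\mu^i$. So $\nu - \sum_i t_i \mu^i$ is a
positive element of $\cV$ which is singular with respect to every $\mu^i$, and by maximality it is zero. This
proves (3). The last statement follows by Lemma~\ref{L-degree}.
\end{proof}

When $X$ is metrizable, (2) says that for every $y\in Y$ almost every point of $(Z_y ,\theta_y )$ has at most $N$
preimages in $\supp\mu_y$, and at most $N$ preimages in $X$ if $\pi$ is open. By Theorem~\ref{T-formula},
(2) is equivalent to the vanishing of $\bar{\kappa}_K$ on disjoint $(N+1)$-tuples for any one $K$ as in that theorem.

Specializing to trivial $Y$ and $A=X$, Theorem~\ref{T-RIM} with $N=1$ recovers the almost automorphy, regularity,
and unique ergodicity of tame minimal systems with an invariant measure \cite{KL,Gla18,FGJO,HK,HZ}. For general $N$
it then gives the finiteness of the degree conjectured in \cite{HLSY}. This was proved in \cite{LXZ} under a
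Bron{\v s}tein-type hypothesis, and the bound on the number of ergodic measures was obtained for amenable groups in
\cite{Liu}.

\begin{theorem}\label{T-general}
Let $\pi : X\to Y$ be any extension of minimal systems, and suppose that one of its fibres has rank at most
$N\in\Nb$. Then there is a commutative diagram
\[ \xymatrix{
X \ar[dd]_{\pi} & \tilde{X} \ar[l] \ar[d]^{\tilde{\psi}} \\
& \tilde{Z} \ar[d]^{\tilde{\varphi}} \\
Y & B \ar[l]_{\tau}
} \]
of minimal systems, all metrizable if $X$ is, in which the horizontal maps are strongly proximal, $\tilde{\varphi}$ is
equicontinuous, and $\deg\tilde{\psi}\leq N$. The extension $\tilde{\pi} = \tilde{\varphi}\circ\tilde{\psi}$ has a RIM and satisfies
all of the conclusions of Theorem~\ref{T-RIM}. In particular, if one fibre of $\pi$ is tame then $\tilde{\psi}$ is highly
proximal.
\end{theorem}

\begin{proof}
Take $B$ and $\tilde{X}$ from Theorem~\ref{T-Glasner}(2), and let $\tilde{\varphi}$ be the maximal equicontinuous factor of
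$\tilde{\pi}$. The projection $\tilde{X}\to X$ is strongly proximal because $\tau$ is. Suppose that $\rk (X_{y_0} )\leq N$ and
choose $b_0 \in\tau^{-1} (y_0 )$. A tuple in $\IT_k (\tilde{X}_{b_0} )$ with distinct entries lies in one fibre of $\tilde{\pi}$ by
Lemma~\ref{L-in fibre}, and so it projects to a tuple in $\IT_k (X_{y_0} )$ with distinct entries. Hence
$\rk (\tilde{X}_{b_0} )\leq N$, and Theorem~\ref{T-RIM} applies to $\tilde{\pi}$.
\end{proof}

For trivial $Y$ and tame $X$, Theorem~\ref{T-general} gives the diagram of \cite[Theorem 5.3]{Gla18} and
\cite[Theorem 1.3]{HZ}, without the additional highly proximal change of base which is made there to render $\tilde{\pi}$ open.

For open extensions we can say exactly when no change of base is needed.

\begin{theorem}\label{T-open}
For an open extension $\pi : X\to Y$ of minimal systems the following are equivalent:
\begin{enumerate}
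\item $\pi$ is a highly proximal extension of an equicontinuous extension,

\item $\pi$ is RIC and some fibre has generic rank one,

\item $\pi$ is RIC and every fibre has generic rank one.
\end{enumerate}
If some fibre is tame, then these are also equivalent to each of the following:
\begin{enumerate}
\item[(4)] $\pi$ is RIC,

\item[(5)] $\pi$ has a RIM.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (1) implies that $\pi$ is RIC (compare \cite[Remark 1.4]{HZ}). Let $\tau : B\to Y$ be a proximal
extension of minimal systems and let $\tilde{X}$ be a minimal subsystem of $X\times_Y B$. Since $\varphi$ is RIC, $\tilde{X}$ maps
onto $Z\times_Y B$. Let $W\subseteq X$ and $O\subseteq B$ be open sets whose product meets $X\times_Y B$. As $\pi$ is open, the set
$O\cap\tau^{-1} (\pi (W))$ is nonempty and open, and so its image under $\tau$ contains a nonempty open set $Q$. The nonempty
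open set $W\cap\pi^{-1} (Q)$ contains a fibre $\psi^{-1} (z)$. Choose $b\in O$ with $\tau (b) = \varphi (z)$. Any preimage of $(z,b)$
in $\tilde{X}$ lies in $W\times O$. Thus $\tilde{X} = X\times_Y B$, as required.

The equivalence of (1), (2), and (3) now follows from Theorem~\ref{T-degree} and Lemma~\ref{L-degree}.

Suppose that some fibre is tame. We have seen that (1)$\Rightarrow$(4), and (5)$\Rightarrow$(1) is part of
Theorem~\ref{T-RIM}. Assume (4). By Proposition~\ref{P-RIC} we have $\theta_y (\psi (C)\cap\psi (C')) = 0$ for all $y\in Y$ and all
disjoint closed sets $C$ and $C'$. Let $\nu\in M(X)$ satisfy $\psi_* \nu = \theta_y$ and let $C$ be closed. Every closed subset $C'$ of
$\psi^{-1} (\psi (C))\setminus C$ has $\nu (C')\leq\theta_y (\psi (C')) = 0$, and so $\nu (C) = \theta_y (\psi (C))$. Thus $\theta_y$ has a
unique lift $\mu_y \in M(X)$. The map $y\mapsto\mu_y$ is then equivariant and has closed graph, so that it is a RIM.
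\end{proof}

\begin{corollary}
A distal extension of minimal systems is equicontinuous if and only if one of its fibres is tame.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{L-in fibre}. For the other, a distal extension is RIC, and so by Theorem~\ref{T-open} the map
$\psi$ is both distal and proximal.
\end{proof}

We end the section by returning to extensions which are tame in the sense of Kerr and Li. Here $\pi$ is not assumed to be
open or to have a RIM. We write $\pi_\eq : X\to X_\eq$ for the maximal equicontinuous factor of the system $X$.

\begin{theorem}\label{T-KL}
Let $\pi : X\to Y$ be an extension of minimal systems, and suppose that $X$ has an invariant probability measure and that no
fibre of $\pi$ contains $N+1$ distinct points forming a member of $\IT_{N+1} (X)$. Let $Z'\subseteq Y\times X_\eq$ be the image of $X$
under $\psi' = (\pi ,\pi_\eq )$. Then $Z'\to Y$ is equicontinuous and $\psi' : X\to Z'$ has degree at most $N$. In particular, if $\pi$ is
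tame in the sense of \cite{KL} then $Z = Z'$ and $\psi$ is highly proximal.
\end{theorem}

\begin{proof}
The equicontinuity of $Z'\to Y$ is clear. The image $\nu$ on $Z'$ of the invariant measure has full support, and it projects to the
unique invariant measure $m$ on $X_\eq$. Suppose that $C_1 ,\dots ,C_{N+1}$ are pairwise disjoint closed sets for which
$T = \bigcap_i \psi' (C_i )$ has nonempty interior, so that $\nu (T) > 0$. Lift the restriction of $\nu$ to $T$ to a measure $\rho$ on the set of
tuples in $\prod_i C_i$ whose entries have a common image under $\psi'$, and take $(x_1 ,\dots ,x_{N+1} )\in\supp\rho$. For closed
neighbourhoods $V_i$ of $x_i$ we have $m(\bigcap_i \pi_\eq (V_i ))\geq\rho (\prod_i V_i ) > 0$. By Proposition~\ref{P-tuples}(1), applied to the
extension of a point by $X$, this tuple belongs to $\IT_{N+1} (X)$. Its entries are distinct and lie in one fibre of $\pi$, which is a
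contradiction.
\end{proof}

Theorem~\ref{T-KL} applies whenever $G$ is amenable. Already for Abelian $G$ it removes the metrizability and openness conditions under
which high proximality is obtained in \cite[Theorem 7.15]{KL}.


\section{Cocycles and substitution subshifts}\label{S-examples}

Our first example indicates how much weaker the tameness of fibres is than the tameness of an extension.

\begin{example}
Let a group $H$ act tamely on a compact Hausdorff space $F$. Let $Y$ be a minimal system and $\alpha : G\times Y\to H$ a cocycle such that
$s(y,t) = (sy,\alpha (s,y)t)$ defines an action by homeomorphisms on $Y\times F$. If $X$ is a minimal subsystem of $Y\times F$, then every fibre
of $X\to Y$ is tame. Indeed, by Lemma~\ref{L-in fibre} a nondiagonal pair in $\IT_2 (X_y )$ has distinct coordinates $t_1 ,t_2$ in $F$. If $V_1$
and $V_2$ are disjoint neighbourhoods of these, then $s\mapsto\alpha (s,y)$ maps an independence set for $(Y\times V_1 ,Y\times V_2 )$ within $X_y$
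injectively to an independence set for $(V_1 ,V_2 )$, so that $(t_1 ,t_2 )$ would be an IT-pair for the action of $H$. Theorem~\ref{T-general}
therefore applies with $N=1$. One can take for $H$ the group of projective transformations of a real projective space or the group of
homeomorphisms of the circle, since in both cases every sequence in $H$ has a pointwise convergent subsequence. One can also take any
convergence group \cite[Theorem 12.2]{KL}.

The map $(y,t)\mapsto (y+a,t+y)$ on $\Tb^2$ with $a$ irrational is of this form over the rotation by $a$. It is not a tame extension in the sense
of \cite{KL}. If it were, then $\Tb^2$ would have no nondiagonal IT-pairs at all, and being distal it would be equicontinuous.
\end{example}

The second example shows that the bound on the degree is attained, and that Theorem~\ref{T-RIM} fails without a RIM even for $G=\Zb$. Related
examples are used in \cite{Liu}.

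\begin{example}
Let $N\geq 2$ and let $X$ be the subshift generated by the substitution $a\mapsto a\, (a+1)$ on the alphabet $\Zb /N\Zb$. This substitution is
primitive, aperiodic, and bijective, and it has length two and height one. By \cite{Dek} the maximal equicontinuous factor of $X$ is the dyadic
odometer $\Zb_2$. By bijectivity the fibres over $\Zb_2 \setminus\Zb$ have exactly $N$ points and the remaining fibres are finite. Hence
$\deg\pi_\eq = N$.

We claim that $\rk (X)\leq N$. Otherwise some $N+1$ pairwise disjoint closed sets have an infinite independence set. From it we can extract a
sequence $\{ s_n \}$ of distinct elements which converges in $\Zb_2$ to some $h$, and such that $\{ s_n x\}$ converges for each of the countably many
points $x$ with $\pi_\eq (x) + h\in\Zb$. Then for every $x\in X$ the sequence $\{ s_n x\}$ has at most $N$ cluster points, whereas independence provides
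an $x$ for which it visits each of the $N+1$ sets infinitely often. So equality holds in Theorem~\ref{T-RIM}(1) when $Y$ is a point and $A=X$.

Now take $Y = \Zb_2$ and $\pi = \pi_\eq$ instead. All fibres of $\pi$ are finite and hence tame. A finite-to-one equicontinuous extension of a minimal
equicontinuous $\Zb$-system is an equicontinuous system \cite{SS}. Thus $Z=Y$, and $\psi = \pi$ has degree $N>1$. The change of base in
Theorem~\ref{T-general} is therefore necessary. An open extension for which it is necessary is given by the action of ${\rm SL}_2 (\Rb )$ on the
projective line, with $Y$ a point.
\end{example}

The bound in Theorem~\ref{T-RIM}(3) is also attained. Williams \cite{Wil} constructed Toeplitz subshifts with exactly $N$ ergodic measures whose
fibres over the maximal equicontinuous factor have at most $N$ points, and these have rank at most $N$ by Lemma~\ref{L-in fibre}.

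\end{document}
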